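\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bF}{\mathbf F}
\newcommand{\oY}{\overline Y}
\newcommand{\oX}{\overline X}
\newcommand{\oZ}{\overline Z}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{Tropical compactifications beyond the quasilinear case}
\author{Claude}
\date{Autonomous unpublished manuscript}

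\begin{document}

\begin{abstract}
Schock proved that a subvariety of a torus with quasilinear tropicalization is sch\"on, and that its tropical
compactifications have the Chow rings of their ambient toric varieties. We replace quasilinearity by two weaker
conditions on the fan, each of which is necessary as well as sufficient for its conclusion. The first treats strata
which are open subsets of tori. The second is numerical and treats, after normalization, strata which are complements of
hypersurface arrangements. We then show that Schock's theorem does not extend to all fans satisfying local Poincar\'e
duality over the integers: such a fan can be the tropicalization of a non-normal surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed subvariety of dimension $d$ in a complex torus $T$, let $\Sigma$ be a fan supported on $\trop(Y)$,
and let $\oY$ be the closure of $Y$ in the toric variety $X(\Sigma)$. The torus orbits cut $\oY$ into strata $Y_\sigma$.
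We ask how much of the geometry of $\oY$ is forced by the weighted fan alone.

Schock \cite{Sch} calls a tropical fan \emph{quasilinear} if it can be built from a complete fan by tropical
modifications along smaller quasilinear fans. Generalizing the case of hyperplane arrangements, he proves the following
when $\trop(Y)$ is quasilinear \cite[Theorems 1.1 and 1.2]{Sch}.
\begin{itemize}
\item $Y$ is sch\"on, and the strata are smooth, irreducible, rational, linearly stratified, and Chow-free (their Chow
groups vanish below the top dimension).
\item $A^*(X(\Sigma))\to A^*(\oY)$ is an isomorphism. When $\Sigma$ is unimodular, $\oY$ is nonsingular and this ring is
also $H^*(\oY)$.
\end{itemize}
Quasilinear fans have two duality properties. They are \emph{star-Poincar\'e}, meaning that the Chow rings of their star
fans satisfy Poincar\'e duality \cite{Sch}. They are also \emph{homologically smooth}, which is the corresponding
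condition on tropical homology \cite{AP}.

The closest later result is due to Aksnes, Amini, Piquerez and Shaw \cite{AAPS}. For sch\"on $Y$, they show that
tropical cohomology computes the rational cohomology of all closed strata if and only if $\trop(Y)$ is homologically
smooth over $\bQ$ and each $Y_\sigma$ is connected with $H^k(Y_\sigma)$ pure of weight $2k$. Aksnes \cite{Aks25} studies
these conditions for arrangements of lines and conics. Sch\"onness and purity are hypotheses on $Y$. Our criteria, like
Schock's, involve only the fan, and our conclusions are integral.

A \emph{chart} of a $d$-dimensional tropical fan is a linear projection to $\bR^d$ of degree one whose kernel meets the
fan, away from the origin, inside an open half-space. A fan is \emph{charted} if all its star fans have charts.
Quasilinear fans are charted (Proposition~\ref{prop:qlin}).

\begin{theorem}\label{thm:chart}
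Suppose $\trop(Y)$ is charted, and let $(\Sigma,\omega)$ be any fan structure on it. Then $Y$ is sch\"on, and the
following hold.
\begin{enumerate}
\item Every stratum is isomorphic to an open subset of a torus. In particular it is smooth, irreducible, rational and
Chow-free.
\item If $\Sigma$ is Poincar\'e, then $A^*(\Sigma)\cong A^*(\oY)$.
\item If $\Sigma$ is unimodular, then $\oY$ is nonsingular and
\[
H^*(\oY)\cong A^*(\oY)\cong A^*(\Sigma)/\{\alpha\mid\alpha\cap\omega=0\}.
\]
\end{enumerate}
Conversely, suppose $Y$ is sch\"on, $\Sigma$ is unimodular, \textup{(1)} holds, and $A^*(\Sigma^\sigma)\to
A^*(\oY_\sigma)$ is an isomorphism for every cone $\sigma$. Then $\trop(Y)$ is charted and star-Poincar\'e.
\end{theorem}

Our second criterion requires no projection. Call a variety an \emph{essential hypersurface complement} if it is
isomorphic to the complement in a projective space of finitely many hypersurfaces with no common point. A
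\emph{hyperplane class} on a $d$-dimensional fan is an integral divisor class $H$ which comes from a full-dimensional
rational polytope and satisfies $(K+dH)H^{d-1}<0$. Here $K$ is a canonical class computed from the fan
(Definition~\ref{def:hyp}).

\begin{theorem}\label{thm:hyp}
Let $\Sigma$ be a unimodular fan supported on $\trop(Y)$, and let $X$ be the normalization of $\oY$. The following are
equivalent.
\begin{enumerate}
\item $\Sigma$ is star-Poincar\'e, and each star fan of dimension at least two has a hyperplane class.
\item The multiplication map $T\times X\to X(\Sigma)$ is smooth, every stratum $X_\sigma$ is an essential hypersurface
complement, and $A^*(\Sigma^\sigma)\to A^*(\oX_\sigma)$ is an isomorphism for every $\sigma$.
\end{enumerate}
In this case $X$ is nonsingular and $H^*(X)\cong A^*(X)\cong A^*(\Sigma)$.
\end{theorem}

\subsection{Examples and a counterexample}

Theorem~\ref{thm:chart} applies to varieties covered neither by \cite{Sch} nor by \cite{AAPS}.

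\begin{proposition}\label{prop:cubic}
The complement of a suitable set of $14$ lines in a general cubic surface has a tropicalization which is charted and
star-Poincar\'e, but not homologically smooth over $\bQ$, and hence not quasilinear.
\end{proposition}

The most natural strengthening of Schock's theorem would assume only the two duality properties. Over $\bQ$ this fails
for a simple reason: after a change of lattice, the nodal curve $x+y+x^{-1}y^{-1}=3$ tropicalizes to a tropical line.
That fan is not Poincar\'e over $\bZ$, and the integral statement is true for curves (Lemma~\ref{lem:canonical}). We show
that it is false for surfaces.

\begin{theorem}\label{thm:counter}
Let $Y\subset(\bC^*)^8$ be the closure of the image of the rational map sending $(x,y)$ to
\[
\Bigl(1+x,\ 1-x,\ 1-2x,\ 1+y,\ 1-y,\ 1-2xy,\ \frac{y^2(x-y-xy)}{x^5},\ \frac{y(x-y+xy)}{x^3}\Bigr).
\]
There is a unimodular fan $\Sigma$ supported on $\trop(Y)$ with the following properties.
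\begin{enumerate}
\item $\Sigma$ is star-Poincar\'e and homologically smooth over $\bZ$, the star of every ray is a standard tropical
line, and the conditions of Theorem~\ref{thm:hyp} hold.
\item $Y$ is not normal at $(1,1,1,1,1,1,4,2)$, so it is not sch\"on. Moreover $H^1(\oY)\cong\bZ$.
\end{enumerate}
\end{theorem}

\begin{remark}
Among realizable fans, the quasilinear ones are thus strictly contained in the charted star-Poincar\'e ones, and these
are strictly contained in the fans of Theorem~\ref{thm:hyp}. The normalization cannot be omitted from that theorem.

Two points are left open. We do not prove that the strata are linearly stratified, a property which our Chow ring
computation does not need. We also do not know whether the normalization of $\oY$ is nonsingular with Chow ring
$A^*(\Sigma)$ for \emph{every} unimodular star-Poincar\'e fan. Proposition~\ref{prop:surfaces} gives a further partial
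answer for surfaces.
\end{remark}

\subsection{Outline}

Section~\ref{sec:prelim} collects background. We prove Theorem~\ref{thm:chart} in Section~\ref{sec:chart} and
Theorem~\ref{thm:hyp} in Section~\ref{sec:hyp}. The two examples are in Section~\ref{sec:examples}.

\section{Tropical preliminaries}\label{sec:prelim}

\subsection{Notation}

Varieties are integral and defined over $\bC$. Chow and cohomology groups have integer coefficients. We write $N\cong
\bZ^n$ for the cocharacter lattice of $T$ and $M$ for its dual. A cone $\sigma\in\Sigma$ has a lattice $N_\sigma$, a star
fan $\Sigma^\sigma$, an orbit $O(\sigma)$, and an orbit closure $V(\sigma)=X(\Sigma^\sigma)$. We count $\Sigma=\Sigma^0$
among the star fans. A tropical fan is a pure-dimensional fan with a positive balanced weight $\omega$, and a tropical
fan cycle is a tropical fan up to refinement.

Let $A^*(\Sigma)$ be the operational Chow ring of $X(\Sigma)$, and let $M_k(\Sigma)=\Hom(A_{n-k}(X(\Sigma)),\bZ)$ be the
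group of Minkowski weights. A $d$-dimensional tropical fan is \emph{Poincar\'e} if $-\cap\omega\colon A^k(\Sigma)\to
M_{d-k}(\Sigma)$ is bijective for all $k$, and \emph{star-Poincar\'e} if all its star fans are Poincar\'e. When $\Sigma$
is unimodular, $v_\rho$ denotes the primitive generator of a ray $\rho$. In that case the classes $x_\sigma=[V(\sigma)]$
span $A^*(\Sigma)$, the relations in $A^1(\Sigma)$ are $\sum\langle m,v_\rho\rangle x_\rho$ for $m\in M$, and we put
$\deg x_\sigma=\omega(\sigma)$ for maximal $\sigma$.

We use the following standard facts. In them $\Sigma$ is supported on $\trop(Y)$, and $Y_\sigma=\oY\cap O(\sigma)$ as a
scheme.
\begin{enumerate}
\item[(T1)] $\oY$ is proper, and $Y_\sigma$ is nonempty of pure dimension $d-\dim\sigma$. The closure of a subvariety
$Z\subset T$ meets $O(\sigma)$ exactly when $\trop(Z)$ meets the relative interior of $\sigma$ \cite[Sections
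6.3--6.4]{MS}.
\item[(T2)] For a ray $\rho$, the scheme $Y_\rho\times\bC^*$ is an initial degeneration of $Y$, so $\trop(Y_\rho)$ is the
cycle of $\Sigma^\rho$. The same holds for every cone if $\oY$ is a tropical compactification \cite[Section 4.1]{Sch}.
\item[(T3)] If a homomorphism of tori $\pi$ induces a dominant map $Y\to Y'$ of finite degree $\delta$, then
$\pi_*\trop(Y)=\delta\trop(Y')$ \cite[Theorem 3.12]{ST}.
\item[(T4)] If $\Sigma$ is unimodular and all $Y_\sigma$ are smooth, then $Y$ is sch\"on, that is, $T\times\oY\to
X(\Sigma)$ is smooth \cite[Lemma 2.7]{Hac}. This map is then smooth for every fan supported on $\trop(Y)$ \cite[Theorem
1.5]{LQ}.
\item[(T5)] Being star-Poincar\'e depends only on the cycle, and it forces all weights to be one \cite[Section
2.2]{Sch}.
\end{enumerate}

\subsection{Homological smoothness}

Put $\bF_p(\sigma)=\sum_{\eta\supseteq\sigma}\bigwedge^pN_\eta\subset\bigwedge^pN$. Signed inclusions make the groups
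$C_{p,q}=\bigoplus_{\dim\sigma=q}\bF_p(\sigma)$ into a complex $C_{p,\bullet}$. The fan satisfies \emph{tropical
Poincar\'e duality} if each $C_{p,\bullet}$ has homology only in degree $d$, and contraction with the fundamental class
identifies this homology with $\bF_{d-p}(0)^\vee$. We call the fan \emph{homologically smooth over $\bZ$} if all star
fans satisfy this duality and all the $\bF_p(\sigma)$ are saturated in $\bigwedge^pN$. Saturation is not always included
in the definition; including it only strengthens Theorem~\ref{thm:counter}. The rational notion is obtained by tensoring
with $\bQ$. See \cite{Aks23,AP}.

\subsection{Reducedness of strata}

Call a tropical fan cycle \emph{prime} if every pure-dimensional closed subscheme with this tropicalization is
irreducible and generically reduced. Poincar\'e fans are prime \cite[Sections 2.2 and 4.1]{Sch}. The next lemma is a
version of a result of Cartwright \cite[Theorem 11]{Car}.

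\begin{lemma}\label{lem:reduced}
Let $\Sigma$ be a unimodular fan supported on $\trop(Y)$ whose star fans are all prime.
\begin{enumerate}
\item Each $Y_\sigma^\red$ is a variety whose tropicalization is the cycle of $\Sigma^\sigma$, and its closure is
$(\oY\cap V(\sigma))^\red$.
\item If $Y_\sigma^\red$ is smooth at $y$, then so are $Y_\sigma$ and $\oY$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $\dim\sigma$, the case $\sigma=0$ being trivial. Let $\rho$ be a ray of $\sigma$ and put $Z=Y_\rho^\red$. By
(T2), $Y_\rho$ is irreducible and generically reduced, and $\trop(Z)$ is the cycle of $\Sigma^\rho$. The Cartier divisor
$\oY\cap V(\rho)$ has pure dimension $d-1$, so its support is $\oZ$ by (T1). Applying the induction hypothesis to $Z$
proves (1). In the situation of (2), it also shows that $\oZ$ and $\oZ\cap O(\sigma)$ are smooth at $y$.

Hironaka's lemma \cite[Lemma III.9.12]{Har} says that an irreducible, generically reduced Cartier divisor on a variety is
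reduced wherever its reduction is normal. Hence $\oY\cap V(\rho)=\oZ$ near $y$, and (2) follows.
\end{proof}

\section{Charted tropical compactifications}\label{sec:chart}

\subsection{Charts}

\begin{definition}
A \emph{chart} of a $d$-dimensional tropical fan cycle $\cF$ is a homomorphism $\pi\colon N\to\bZ^d$ such that
\begin{enumerate}
\item $\pi_*\cF$ is $\bR^d$ with weight one, and
\item some linear form on $N_\bR$ is positive on $(\cF\cap\ker\pi_\bR)\setminus\{0\}$.
\end{enumerate}
A tropical fan is \emph{charted} if each of its star fans has a chart.
\end{definition}

\begin{lemma}\label{lem:intrinsic}
A cycle $\cF$ has a chart if and only if $\cF\times\bR$ has one. Consequently, being charted depends only on the cycle.
\end{lemma}

\begin{proof}
If $\pi$ is a chart of $\cF$, then $\pi\times\mathrm{id}$ is a chart of $\cF\times\bR$. Conversely, let $\pi$ be a chart
of $\cF\times\bR$, and let $e$ generate the last factor. The degree of $\pi$ is a sum of multiples of the indices
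$[\bZ^{d+1}:\pi(N_\sigma\oplus\bZ e)]$. Since it equals one, $\pi(e)$ is primitive. The induced map $N\to
\bZ^{d+1}/\bZ\pi(e)$ has the same degree. Projection to $N$ identifies the two kernels and their intersections with the
two cycles, so this map is a chart.

The last assertion holds because $\lvert\Sigma^\sigma\rvert\times\bR^{\dim\sigma}$ is the local cone of the cycle at any
point in the relative interior of $\sigma$.
\end{proof}

\begin{proposition}\label{prop:qlin}
Quasilinear fans are charted.
\end{proposition}

\begin{proof}
Star fans of quasilinear fans are quasilinear \cite[Section 3]{Sch}, so it suffices to find a chart for every
quasilinear cycle. For a complete cycle we take the identity. Charts extend from a saturated sublattice to the ambient
lattice, so their existence is preserved by isomorphisms.

Let $p\colon\widetilde\cF\to\cF$ be the modification defined by a function $\varphi$, and let $\pi$ be a chart of $\cF$
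with linear form $\lambda$. We have $p_*\widetilde\cF=\cF$, and every $(v,t)\in\widetilde\cF$ satisfies
$t\ge\varphi(v)$. Thus $\pi\circ p$ is a chart, with linear form $t+c\lambda(v)$ for $c\gg0$.
\end{proof}

The proof of the next lemma follows Schock's use of Zariski's main theorem for a single modification \cite[Section
4.2]{Sch}.

\begin{lemma}\label{lem:open}
A $d$-dimensional cycle $\cF$ with a chart $\pi$ is prime. If $Z$ is a variety with $\trop(Z)=\cF$, then $\pi$ induces an
open immersion $Z\to(\bC^*)^d$.
\end{lemma}

\begin{proof}
Consider a pure-dimensional subscheme with tropicalization $\cF$ and fundamental cycle $\sum a_j[Z_j]$. If a fibre of
$Z_j\to(\bC^*)^d$ contained a curve, its tropicalization would be a balanced one-dimensional fan in
$\cF\cap\ker\pi_\bR$. No linear form is positive on all rays of such a fan. Hence each $Z_j\to(\bC^*)^d$ is quasi-finite,
of some degree $\delta_j\ge1$. By (T3) we have $\sum a_j\delta_j=1$. So there is one component, it has multiplicity one,
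and it maps birationally. Zariski's main theorem finishes the proof.
\end{proof}

\subsection{Chow and cohomology rings}

Let $\Sigma$ be a $d$-dimensional tropical fan with weights one, and let $X$ be a proper variety of dimension $d$. Call a
morphism $i\colon X\to X(\Sigma)$ \emph{transverse} if $\mu\colon T\times X\to X(\Sigma)$ is smooth and surjective and
all strata $X_\sigma=i^{-1}O(\sigma)$ are irreducible. The following is an adaptation of \cite[Section 5.2]{Sch}, using
the graph argument of \cite{FMSS,Tot}.

\begin{proposition}\label{prop:chow}
Let $i$ be transverse. Suppose each $X_\sigma$ is isomorphic to an open subset of a projective space and has trivial
Picard group.
\begin{enumerate}
\item If $\Sigma$ is Poincar\'e, then $i^*\colon A^*(\Sigma)\to A^*(X)$ is an isomorphism.
\item If $\Sigma$ is unimodular, then $X$ is nonsingular, $A^*(X)\cong H^*(X)$, and $i^*$ is surjective with kernel
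$\{\alpha\mid\alpha\cap\omega=0\}$.
\item If $\Sigma$ is unimodular and $i^*$ is injective, then $\Sigma$ is Poincar\'e, and every unit on $X_0$ is a
constant multiple of a character.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be a scheme of finite type. Since $\cO(1)$ is trivial on $X_\sigma$, the projective bundle formula shows that
every class on $X_\sigma\times W$ is pulled back from $W$. By the localization sequence, every class in $A_*(X\times W)$
has the form
\begin{equation}\label{eq:kunneth}
\sum_\sigma[\oX_\sigma]\times z_\sigma,\qquad z_\sigma\in A_*(W).
\end{equation}

Let $i^!$ be the flat pullback $\mu^*$ followed by the Gysin map of $\{1\}\times X\subset T\times X$. Then
$i^![V(\sigma)]=[\oX_\sigma]$ and $i^!(\alpha\cap\beta)=i^*\alpha\cap i^!\beta$. Define
\[
\epsilon\colon A^k(X)\to M_{d-k}(\Sigma),\qquad\epsilon(c)(\beta)=\deg(c\cap i^!\beta).
\]
It satisfies $\epsilon(i^*\alpha)=\alpha\cap\omega$.

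We claim that $\epsilon$ is injective. Given $f\colon W\to X$ and $z\in A_*(W)$, write the image of $z$ under the graph
embedding $W\to X\times W$ in the form \eqref{eq:kunneth}. Capping with $c$ and pushing forward to $W$ gives
\[
f^*c\cap z=\sum_{\dim X_\sigma=k}\deg(c\cap[\oX_\sigma])\,z_\sigma.
\]
This vanishes when $\epsilon(c)=0$. The claim follows, and it implies (1).

If $\Sigma$ is unimodular, then $X$ is nonsingular because $\mu$ is smooth. The classes $[\oX_\sigma]=i^*x_\sigma$ span
$A^*(X)$ by \eqref{eq:kunneth}, and the claim identifies $\ker i^*$. The claim also shows that the cycle map is
injective. Writing the diagonal in the form \eqref{eq:kunneth} gives $a=\sum_\sigma(\int_{\oX_\sigma}a)[z_\sigma]$ for
all $a\in H^*(X)$, so the cycle map is surjective. This proves (2).

In (3) we have $A^*(\Sigma)\cong H^*(X)$, and this ring is torsion-free by the claim. Poincar\'e duality on $X$ then says
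that $\Sigma$ is Poincar\'e. If a unit on $X_0$ has divisor $\sum a_\rho\oX_\rho$, then $\sum a_\rho x_\rho=0$ in
$A^1(\Sigma)$. So it has the same divisor as a character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chart}]
Charts of the zero-dimensional star fans force all weights to be one. For a unimodular fan structure,
Lemmas~\ref{lem:open} and~\ref{lem:reduced} show that all strata are smooth, so $Y$ is sch\"on by (T4). For an arbitrary
fan structure, (1) now follows from (T2), (T4), and Lemmas~\ref{lem:intrinsic} and~\ref{lem:open}. Parts (2) and (3)
follow from Proposition~\ref{prop:chow}.

For the converse, the hypotheses pass to each $Y_\sigma\subset O(\sigma)$. So it suffices to show that $\Sigma$ is
Poincar\'e and has a chart. Proposition~\ref{prop:chow}(3) gives the first assertion. It also shows that an open
immersion $Y\to(\bC^*)^d$ is induced, up to translation, by a homomorphism $\pi\colon N\to\bZ^d$. This has degree one by
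(T3).

Since $Y$ is affine, its complement in $(\bC^*)^d$ is the zero set of a Laurent polynomial $g$. On $Y$, the unit $g$ is a
multiple of a character $m$. Let $v$ be a rational point of $\trop(Y)\cap\ker\pi_\bR$, and choose a point $y$ of $Y$ over
the field of Puiseux series with valuation $v$. Its coordinates in $(\bC^*)^d$ have valuation zero, so $g(y)$ has
valuation $\langle m,v\rangle\ge0$. If equality holds, then $y$ is a point of $Y$ over the valuation ring, and $v=0$.
Therefore $\pi$ is a chart with linear form $m$.
\end{proof}

\section{Hyperplane classes}\label{sec:hyp}

\subsection{The canonical class}

Let $\Sigma$ be a unimodular tropical fan of dimension $d\ge1$ with weights one. For a cone $\tau$ of dimension $d-1$
contained in exactly $n_\tau$ maximal cones, put
\[
\kappa(\tau)=n_\tau-2-\deg\Bigl(x_\tau\sum_\rho x_\rho\Bigr).
\]

\begin{lemma}\label{lem:canonical}
Suppose $\Sigma$ is star-Poincar\'e and supported on $\trop(Y)$.
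\begin{enumerate}
\item The one-dimensional strata are open subsets of $\bC^*$. Along all strata of dimension at most one, $\oY$ is
nonsingular and transverse to the orbits.
\item $\oY$ is nonsingular in codimension one.
\item There is a unique $K_\Sigma\in A^1(\Sigma)$ with $\deg(K_\Sigma x_\tau)=\kappa(\tau)$ for all $\tau$. It has the
same degree as $K_{\oY}$ against every class in $A^{d-1}(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a one-dimensional Poincar\'e fan with weights one, any integers with sum zero are the values of a character on the ray
generators. A character with values $1,-1,0,\dots,0$ is then a chart, since another character takes the value $1$ on all
the remaining rays. Lemmas~\ref{lem:open} and~\ref{lem:reduced} give (1).

By (T1), every prime divisor of $\oY$ meets a stratum of dimension at most one. So (1) implies (2).

The curve $\oY\cap V(\tau)$ is a $\bP^1$ meeting the remaining boundary divisors in $n_\tau$ points. Adjunction gives
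$\deg(x_\tau\cap K_{\oY})=\kappa(\tau)$. Hence $\kappa$ is a Minkowski weight, and (3) follows from Poincar\'e duality.
\end{proof}

\begin{definition}\label{def:hyp}
Let $\cF$ be a star-Poincar\'e cycle of dimension $d$ which is the tropicalization of a variety. Let $P\subset M_\bR$ be
a full-dimensional rational polytope such that $h_P(v)=-\min_{m\in P}\langle m,v\rangle$ is an integer for all
$v\in\cF\cap N$. Choose a unimodular fan structure $\Sigma'$ on $\cF$ such that $h_P$ is linear on each cone. We call
$H=\sum h_P(v_\rho)x_\rho\in A^1(\Sigma')$ a \emph{hyperplane class} of $\cF$ if
\[
\deg\bigl((K_{\Sigma'}+dH)H^{d-1}\bigr)<0.
\]
\end{definition}

We use a theorem of Fujita \cite[Theorem 2.2]{Fuj}, in the form given in \cite[Section 2]{Hor}. \emph{If $H$ is a nef and
big divisor on a smooth projective $d$-fold $W$ and $(K_W+dH)H^{d-1}<0$, then there is a birational morphism $\phi\colon
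W\to\bP^d$ with $\cO(H)\cong\phi^*\cO(1)$.}

\begin{proposition}\label{prop:fujita}
If $\trop(Y)$ is star-Poincar\'e and has a hyperplane class, then the normalization of $Y$ is an essential hypersurface
complement with trivial Picard group.
\end{proposition}

\begin{proof}
Let $W$ be a projective resolution of the closure of $Y$ in $X(\Sigma')$, and let $X_P$ be the projective toric variety
of $P$. The identity of $T$ extends to a morphism $X(\Sigma')\to X_P$. The composite $g\colon W\to X_P$ is birational
onto the closure of $Y$. For sufficiently divisible $a$, the divisor $aH$ is the pullback of the very ample divisor
defined by $aP$. So $H$ is nef and big on $W$. Lemma~\ref{lem:canonical} and the projection formula give
$(K_W+dH)H^{d-1}<0$. Let $\phi\colon W\to\bP^d$ be Fujita's morphism.

The lattice points of $aP$ give sections generating $\cO(aH)$, that is, forms of degree $a$ on $\bP^d$ with no common
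zero. Hence $g=g'\circ\phi$ for a finite morphism $g'\colon\bP^d\to X_P$ which is birational onto its image. The
normalization of $Y$ is therefore $g'^{-1}(T)$, the locus where none of these forms vanishes. The divisor $\phi_*H$ has
degree one and is supported outside this locus, so the Picard group is trivial.
\end{proof}

\subsection{Strata of the normalization}

Normalization need not commute with restriction to a divisor. The next lemma shows that it does in our situation. The
method is Elkik's \cite{Elk}.

\begin{lemma}\label{lem:elkik}
Let $D$ be an integral Cartier divisor on a normal variety $X$. If $D$ is nonsingular in codimension one and its
normalization $\nu\colon\widetilde D\to D$ is nonsingular, then $D$ is nonsingular.
\end{lemma}

\begin{proof}
Let $\omega_X$ be the reflexive canonical sheaf. The residue map is defined along the smooth locus of $D$, whose
complement in $\widetilde D$ has codimension at least two. So it extends to a map
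$\omega_X(D)\to\nu_*\omega_{\widetilde D}$, with kernel $\omega_X$.

Choose a resolution $f\colon X'\to X$ on which the strict transform $D'$ is smooth. Grauert--Riemenschneider vanishing
gives $R^1f_*\omega_{X'}=0$. So the subsheaf $f_*\omega_{X'}(D')$ of $\omega_X(D)$ surjects onto
$f_*\omega_{D'}=\nu_*\omega_{\widetilde D}$. It follows that $\omega_X(D)|_D\cong\nu_*\omega_{\widetilde D}$, which is a
Cohen--Macaulay sheaf. Therefore $\omega_X$ is Cohen--Macaulay along $D$, and so is its dual $\cO_X$ \cite[Corollary
5.70]{KM}. By Serre's criterion $D$ is normal.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $\Sigma$ be a unimodular star-Poincar\'e fan supported on $\trop(Y)$, and suppose every $Y_\sigma^\red$ has smooth
normalization. Then the normalization $X$ of $\oY$ maps transversely to $X(\Sigma)$, and $X_\sigma$ is the normalization
of $Y_\sigma^\red$.
\end{proposition}

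\begin{proof}
We induct on $d$. The open stratum of $X$ is smooth by hypothesis. For a ray $\rho$, put $Z=Y_\rho^\red$ and let $D$ be
the pullback of $V(\rho)$ to $X$. Since $Y_\rho$ is generically reduced, $\oY$ is regular at the generic point of $\oZ$.
Thus $D$ is irreducible and generically reduced, and it is reduced because $X$ is normal.

The map $D\to\oZ$ is finite and birational. By Lemma~\ref{lem:canonical}(2) for $Z$, the divisor $D$ is nonsingular in
codimension one. Its normalization is that of $\oZ$, which is nonsingular by induction. Lemma~\ref{lem:elkik} shows that
$D$ is this normalization. So $X$ is nonsingular along $D$, and by induction the scheme-theoretic strata in $D$ are as
stated. All strata are smooth of the expected dimension, which gives transversality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Assume (1). By Lemmas~\ref{lem:reduced} and~\ref{lem:canonical} and Proposition~\ref{prop:fujita}, the normalization of
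each $Y_\sigma^\red$ is an essential hypersurface complement with trivial Picard group. Apply
Proposition~\ref{prop:normal}, and then apply Proposition~\ref{prop:chow} to each $\oX_\sigma\to V(\sigma)$. This proves
(2) and the last sentence of the theorem.

Assume (2). The zero-dimensional strata are reduced points, so the weights are one. Surjectivity on $A^1$ gives $\Pic
X_\sigma=0$. By Proposition~\ref{prop:chow}(3), $\Sigma$ is star-Poincar\'e and the units on each stratum are multiples
of characters. We construct a hyperplane class for $\Sigma$; the same argument with $\oX_\sigma$ treats $\Sigma^\sigma$.

Write $X_0=\bP^d\setminus\{f_0\cdots f_r=0\}$, where the $f_j$ are distinct irreducible forms of degrees $d_j$ with no
common zero. As $\Pic X_0=0$, there is $b\in\bZ^{r+1}$ with $\sum b_jd_j=1$. The lattice $M$ surjects onto the lattice of
units $\{u\in\bZ^{r+1}\mid\sum u_jd_j=0\}$. Choose a full-dimensional rational polytope $P\subset M_\bR$ whose image is
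the simplex with vertices $e_j/d_j-b$. Let $\Sigma'$ be a unimodular refinement of $\Sigma$ on whose cones $h_P$ is
linear. The variety $X'=X\times_{X(\Sigma)}X(\Sigma')$ maps transversely to $X(\Sigma')$, and its strata are products of
the $X_\sigma$ with tori.

For sufficiently divisible $a$, the forms $f_j^{a/d_j}$ define a finite morphism $\bP^d\to\bP^r$. Its composite with
$\phi\colon X'\dashrightarrow\bP^d$ is regular, because $h_P$ is linear on cones. As $X'$ is normal, $\phi$ is a
morphism. Let $\ord_\rho$ be the order of vanishing along the boundary divisor of a ray $\rho\in\Sigma'$. Since the $f_j$
have no common zero,
\[
h_P(v_\rho)=\sum_jb_j\ord_\rho\phi^*f_j-\min_j\frac{\ord_\rho\phi^*f_j}{d_j}=\sum_jb_j\ord_\rho\phi^*f_j.
\]
So $h_P$ is integral, and $H$ pulls back to $\phi^*\cO(1)$. The one-dimensional strata of $X'$ are rational, so
adjunction gives
\[
\deg\bigl((K_{\Sigma'}+dH)H^{d-1}\bigr)=(K_{X'}+dH)H^{d-1}=-1.\qedhere
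\]
\end{proof}

\subsection{Surfaces}

In dimension two, a hyperplane class can be replaced by Noether's formula and a weaker inequality.

\begin{proposition}\label{prop:surfaces}
Let $Y$ be a surface, and let $\Sigma$ be a unimodular star-Poincar\'e fan supported on $\trop(Y)$. Suppose $\deg
K_\Sigma^2=10-\rk A^1(\Sigma)$. Suppose also that $\deg(K_\Sigma H)<0$ for some nonnegative combination $H$ of the
$x_\rho$ with all $\deg(Hx_\rho)\ge0$. Then the normalization $X$ of $\oY$ is a nonsingular rational surface, and
$A^*(\Sigma)\cong A^*(X)$.
\end{proposition}

\begin{proof}
Let $S\to X$ be the minimal resolution. By Lemma~\ref{lem:canonical}, its boundary $D$ is a union of rational curves
along which $S\to\oY$ is an isomorphism. It is connected because $M_2(\Sigma)\cong\bZ$. Its components span a unimodular
lattice $L\cong A^1(\Sigma)$, which is not negative semidefinite since $H\ne0$ and $H^2\ge0$. The divisor $H$ is nef with
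$K_SH<0$, so $S$ is birationally ruled. As $D$ cannot lie in a fibre of a map to a curve, $S$ is rational.

Write $\Pic S=L\oplus L^\perp$ and $K_S=K_\Sigma+k$ with $k\in L^\perp$. Riemann--Roch gives $\chi(k)=1$, and
$h^2(k)=h^0(K_\Sigma)=0$. So $k$ is the class of an effective divisor $G$. By the Perron--Frobenius theorem, some positive
real combination of the components of $D$ has positive degree on each of them. It has degree zero on $G$, so $G$ is
disjoint from $D$. Since $Y$ is affine, $G$ is exceptional, and minimality gives $k^2=K_SG\ge0$. The lattice $L^\perp$ is
negative definite, so $k=0$.

Now $\rk\Pic S=10-K_S^2=\rk L$, so $L=\Pic S$. Hence no curve is disjoint from $D$, and $S=X$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Fans from rational surfaces}

Let $S$ be a smooth projective rational surface, and let $D=\sum_{i\in I}D_i$ be a simple normal crossings divisor with
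rational components whose classes generate $\Pic S$. Assume its dual graph $\Gamma$ is simple and connected, with all
valences at least two. Put $U=S\setminus D$ and
\[
M=\cO(U)^*/\bC^*=\ker(\bZ^I\to\Pic S).
\]
A basis of units gives a morphism $U\to T$. Let $v_i\in N$ be the functional $m\mapsto m_i$, and let $I_i$ consist of $i$
and its neighbours. Consider the following conditions.
\begin{enumerate}
\item[(A)] For each $i$, the projection $M\to\{a\in\bZ^{I_i}\mid\sum_ja_j\,D_j\cdot D_i=0\}$ is surjective.
\item[(B)] The map from the cone over $\Gamma$ to $N_\bR$ defined by the $v_i$ is injective.
\item[(C)] The map $\bigwedge^2M\to H_1(\Gamma)$ is surjective, where $m\wedge m'$ is sent to the cycle with coefficient
$m_im'_j-m_jm'_i$ on each oriented edge $ij$.
\end{enumerate}

\begin{lemma}\label{lem:pairs}
Assume \textup{(A)} and \textup{(B)}, and let $\Sigma$ be the resulting fan with weights one.
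\begin{enumerate}
\item $\Sigma$ is unimodular and star-Poincar\'e, the stars of its rays are standard tropical lines, and
$A^*(\Sigma)\cong A^*(S)$.
\item The image $Y$ of $U$ is closed, $\trop(Y)$ is the cycle of $\Sigma$, and $S$ is the normalization of $\oY$.
\item If \textup{(C)} holds, then $\Sigma$ is homologically smooth over $\bZ$.
\item If $\Sigma$ is homologically smooth over $\bQ$, then $\rk H_1(\Gamma)\le\binom{\rk M}{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (A) says that the $v_j$ for $j\in I_i$ span a saturated sublattice, with the single relation
$\theta_i=(D_i\cdot D_j)_{j\in I_i}$. This gives unimodularity and describes the stars of rays. It also shows that
adjacent edges have the same class in $A^2(\Sigma)$, so $A^2(\Sigma)\cong\bZ$. Since $A^1(\Sigma)=\bZ^I/M=\Pic S$, we
obtain (1).

The map $U\to T$ extends to $S\to X(\Sigma)$, and the toric divisors pull back to the $D_i$. An ample class is a
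pullback, so this morphism is finite. A closed orbit pulls back to one reduced point, so the morphism is birational onto
its image. Geometric tropicalization \cite[Theorem 2.3]{HKT} gives the support of $\trop(Y)$, and these reduced points
give the weights. This proves (2).

Standard tropical lines are homologically smooth, so for (3) it remains to examine the three complexes of $\Sigma$
itself.

The complex $C_{0,\bullet}$ is the augmented chain complex of $\Gamma$. Its only homology is $H_1(\Gamma)$, in degree
two. The duality map $\bF_2(0)^\vee\to H_1(\Gamma)$ evaluates a form on the generators $v_i\wedge v_j$. It is injective,
and it is surjective under (C). Comparing ranks also proves (4).

In $C_{2,\bullet}$, the group at the ray $i$ is generated by the $v_i\wedge v_j$, with the single relation that their sum
is zero. So the first differential has kernel generated by the fundamental class, and has cokernel $H^1(\Gamma)$. The
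induced map $H^1(\Gamma)\to\bigwedge^2N$ has image $\bF_2(0)$ and is the transpose of the map in (C). Hence it is split
injective, which gives both exactness and saturation.

Finally, $C_{1,\bullet}$ is a quotient of the complex
\[
\bigoplus_{ij}\bZ^{\{i,j\}}\longrightarrow\bigoplus_i\bZ^{I_i}\longrightarrow\bZ^I.
\]
This complex is exact: it is the sum over $k\in I$ of the augmented chain complex of the tree formed by the edges at $k$.
The kernel of the quotient map is $\bigoplus\bZ\theta_i\to M^\perp$, in degrees one and zero. The intersection form
identifies it with the surjection $\bZ^I\to\Pic S$. So the only homology of $C_{1,\bullet}$ is $M$, in degree two. We
have $\bF_1(0)=N$, and the duality map sends $m\in M$ to $\pm\sum(m_iv_j-m_jv_i)[ij]$. The lift of this chain has
boundary $\pm\sum m_i\theta_i$, so the duality map is an isomorphism.
\end{proof}

\subsection{Fourteen lines on a cubic surface}

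\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Let $S$ be a smooth cubic surface without Eckardt points, presented as the blowup of six points of $\bP^2$ with line
class $h$. Its lines are $E_i$, $F_{ij}=h-E_i-E_j$ and $G_i=r+E_i$, where $r=2h-\sum E_j$. Let $D$ consist of
\[
E_1,\dots,E_6,\qquad F_{12},F_{13},F_{23},\qquad G_1,G_2,G_4,G_5,G_6.
\]

Condition (A) holds at a line $\ell$ if the lines of $D$ skew to $\ell$ generate $\ell^\perp\subset\Pic S$. For $E_i$,
use the other $E_j$ and one $F_{jk}$ with $i\notin\{j,k\}$. For $F_{12}$, use $E_3,\dots,E_6,F_{13},F_{23}$, and argue
likewise for $F_{13}$ and $F_{23}$. For $G_i$, put $h'=5h-2\sum E_j$. The lattice $G_i^\perp$ has a basis consisting of
$h'$ and the $G_j$ with $j\ne i$. Modulo the $G_j$ with $j\ne i,3$, we have $E_i\equiv2h'-G_3$ and $F_{k3}\equiv h'-G_3$
for $k\in\{1,2\}\setminus\{i\}$. These two classes generate the quotient.

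If (B) failed, there would be a nonzero $Z\in\Pic(S)_\bR$ such that the components on which $Z$ is positive lie in one
edge of $\Gamma$, and so do those on which it is negative. If $Z\cdot r\ne0$, then $Z$ is nonzero on a member of each of
the five pairs $E_i,G_i$ with $i\ne3$, which is too many. So $Z\cdot E_i=Z\cdot G_i$ for these pairs. As $E_i$ and $G_i$
are skew, both numbers vanish. Then $Z$ is a multiple of $h-2E_3$, which is negative on the skew lines $F_{13}$ and
$F_{23}$. This is a contradiction.

The surface $U$ is the complement of five conics in the torus obtained from $\bP^2$ by removing $F_{12},F_{13},F_{23}$.
Thus $U\to T$ is an embedding. By Lemmas~\ref{lem:pairs} and~\ref{lem:canonical} we have $S=\oY$, and the converse in
Theorem~\ref{thm:chart} shows that $\Sigma$ is charted.

The graph $\Gamma$ has $25$ edges of type $EG$, six of type $EF$, and four of type $FG$. So $H_1(\Gamma)$ has rank
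$35-14+1=22$, whereas $\rk M=7$ and $\binom72=21$. By Lemma~\ref{lem:pairs}(4), $\Sigma$ is not homologically smooth over
$\bQ$.
\end{proof}

\begin{remark}
This is a transverse arrangement of three lines and five conics whose fan is uniquely balanced along every ray. It
therefore appears to conflict with the criterion stated in the introduction of \cite{Aks25}, by which its complement
would be cohomologically tropical. We do not use that criterion.
\end{remark}

\subsection{A non-normal surface}

To prove Theorem~\ref{thm:counter}, we construct a surface $U$ containing two disjoint copies of $\bC^*$ whose images in
$T$ meet.

\subsubsection*{The construction}
Use coordinates $s=1/x$ and $t=1/y$ on $\bP^1\times\bP^1$. The four curves
\[
C_1\colon s=\infty,\qquad C_2\colon t=\infty,\qquad C_3\colon t=s+1,\qquad C_4\colon t=s-1
\]
meet one another only at $o=(\infty,\infty)$. Their local equations there are $x$, $y$, $x-y-xy$ and $x-y+xy$. We also
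take eight \emph{outer curves}, none of which passes through $o$:
\[
L_a\colon s=a\ \ (a=-1,0,1,2),\qquad L'_b\colon t=b\ \ (b=-1,0,1),\qquad Q\colon st=2.
\]
Away from $o$, the twelve curves meet pairwise transversally. The outer curves meet $C_j$ in the following set $\Pi_j$,
where an asterisk marks the points on $Q$:
\begin{align*}
\Pi_1&=\{(\infty,-1),\ (\infty,0)^*,\ (\infty,1)\},\\
\Pi_2&=\{(-1,\infty),\ (0,\infty)^*,\ (1,\infty),\ (2,\infty)\},\\
\Pi_3&=\{(-2,-1)^*,\ (-1,0),\ (0,1),\ (1,2)^*,\ (2,3)\},\\
\Pi_4&=\{(-1,-2)^*,\ (0,-1),\ (1,0),\ (2,1)^*\}.
\end{align*}
Apart from $o$, ten points lie on at least three curves: $(\infty,0)$, $(0,\infty)$, the first four points of $\Pi_3$,
and all points of $\Pi_4$. Blow them up, and let $D^0$ be the union of the ten exceptional curves and the outer curves.
We keep the same names for strict transforms.

Now make four more blowups. Blow up $o$ to get $R_1$, and then $R_1\cap C_3\cap C_4$ to get $R_2$. Blow up $R_1\cap C_2$
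to get $E$, and $R_2\cap C_3$ to get $E'$. Call the resulting surface $S$, and put
\[
D=D^0+C_1+C_2+C_3+C_4+R_1+R_2.
\]
The curves $E$ and $E'$ are \emph{not} part of $D$. The graph $\Gamma$ is simple and connected, with valences at least
two. The only edges among its last six vertices form the path $C_1R_1R_2C_4$.

The components of $D+E+E'$ generate $\Pic S$. The divisors of $x$ and $y$ are supported there, with orders $(1,1)$ and
$(2,1)$ along $(E,E')$. So the components of $D$ already generate $\Pic S$.

\subsubsection*{The units}
Let $M^0$ be the group of functions with divisor supported on $D^0$, modulo constants. The first six functions in
Theorem~\ref{thm:counter} form a basis of $M^0$. If a unit on $U$ has order $e_j$ along $C_j$, then its orders along $E$
and $E'$ are
\[
e_1+2e_2+e_3+e_4=0,\qquad e_1+e_2+3e_3+2e_4=0.
\]
Equivalently, $e_1=-5e_3-3e_4$ and $e_2=2e_3+e_4$. Hence $M=M^0\oplus\bZ f\oplus\bZ g$, where $f$ and $g$ are the last
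two functions in Theorem~\ref{thm:counter}. So the map in that theorem is $U\to T$. The orders of $(f,g)$ are as follows.
\begin{equation}\label{eq:orders}
\begin{array}{cccccc}
C_1&R_1&R_2&C_4&C_2&C_3\\ \hline
(-5,-3)&(-2,-1)&(-1,0)&(0,1)&(2,1)&(1,0)
\end{array}
\end{equation}
Write $w_j=(a_j,b_j)$ for the vector of $C_j$. The pairs $(w_1,w_2)$, $(w_2,w_3)$ and $(w_3,w_4)$ are bases of $\bZ^2$,
and so are the pairs given by the three edges of the path.

Let $\Div^0(\Pi_j)$ be the group of divisors of degree zero on $C_j$ supported on $\Pi_j$. The outer curves were chosen
to make the following lemma true.

\begin{lemma}\label{lem:key}
The map
\[
\Phi\colon M^0\oplus M^0\to\bigoplus_{j=1}^4\Div^0(\Pi_j),\qquad
\Phi(m,m')_j=\operatorname{div}\bigl(m^{a_j}m'^{\,b_j}|_{C_j}\bigr),
\]
is surjective.
\end{lemma}

\begin{proof}
It suffices to show, for every field $k$, that a $k$-valued functional killing the image is zero. A functional is given
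by functions $\gamma_j\colon\Pi_j\to k$, each defined up to a constant. For an outer curve $F\subset\bP^1\times\bP^1$,
put
\[
\Lambda(F)=\sum_j\ \sum_{z\in F\cap C_j}\gamma_j(z)\,w_j\in k^2.
\]
The functional kills the image exactly when $\Lambda$ is induced by a homomorphism $\Pic(\bP^1\times\bP^1)\to k^2$.

Adding constants $c_j$ to the $\gamma_j$ changes $\Lambda(L_a)$ by $c_2w_2+c_3w_3+c_4w_4$, and changes $\Lambda(L'_b)$ by
$c_1w_1+c_3w_3+c_4w_4$. Since $(w_1,w_2)$ and $(w_3,w_4)$ are bases, we may arrange that $\Lambda=0$.

Put $\alpha_a=-\gamma_2(a,\infty)$ and $\beta_b=\gamma_1(\infty,b)$. The equations $\Lambda(L_a)=\Lambda(L'_b)=0$ read
\begin{gather*}
\gamma_3(a,a+1)=2\alpha_a,\qquad\gamma_4(a,a-1)=\alpha_a,\\
\gamma_3(b-1,b)=5\beta_b,\qquad\gamma_4(b+1,b)=3\beta_b.
\end{gather*}
Comparing them at $(-1,0)$, $(1,0)$, $(0,1)$, $(0,-1)$ and $(2,1)$ gives
\[
2\alpha_{-1}=5\beta_0,\quad\alpha_1=3\beta_0,\quad2\alpha_0=5\beta_1,\quad\alpha_0=3\beta_{-1},\quad\alpha_2=3\beta_1.
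\]
Over any field, the solutions are
\[
(\alpha_{-1},\beta_0,\alpha_1)=(5,2,6)\,\xi,\qquad(\beta_{-1},\alpha_0,\beta_1,\alpha_2)=(5,15,6,18)\,\eta,
\]
with $\xi,\eta\in k$. The remaining equation is
\begin{align*}
0=\Lambda(Q)&=\beta_0w_1-\alpha_0w_2+(5\beta_{-1}+2\alpha_1)w_3+(\alpha_{-1}+3\beta_1)w_4\\
&=(2\xi-5\eta,\ -\xi+3\eta).
\end{align*}
This system has determinant $1$. So $\xi=\eta=0$, and all the $\gamma_j$ vanish.
\end{proof}

\begin{lemma}\label{lem:ABC}
The pair $(S,D)$ satisfies \textup{(A)}, \textup{(B)} and \textup{(C)}.
\end{lemma}

\begin{proof}
\emph{Condition \textup{(A)}.} We first check the corresponding statement for $D^0$ and $M^0$. At an exceptional curve,
we must prescribe the orders along the outer curves through its centre. This is possible because some $L_a$ and some
$L'_b$ avoid the centre.

At an outer curve $F$, some element of $M^0$ has order one. So it suffices that the elements of order zero restrict to
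all divisors of degree zero supported on the points where $F$ meets the other outer curves. For $L_a$, use the functions
with divisors $L'_b-L'_0$ and $Q-L_{a'}-L'_0$ on $\bP^1\times\bP^1$, where $a'\ne a$. The case of $L'_b$ is symmetric.
For $Q$, the functions with divisors $L_a-L_0$ and $L'_b-L'_0$ give all divisors of degree zero on $Q\cap\bigcup L_a$ and
on $Q\cap\bigcup L'_b$. This is enough, because the two sets share the point $(2,1)$.

Now pass to $D$. Each component of $D^0$ meets at most one $C_j$ in $S$, except that $L_2$ meets $C_2$ and $C_3$. By
\eqref{eq:orders}, a monomial in $f,g$ has any prescribed orders along these neighbours, and we correct it by an element
of $M^0$. At $C_j$, a monomial in $f,g$ has any prescribed orders along $C_j$ and its neighbour in the path, if there is
one. We can again correct by $M^0$, since $M^0\to\Div^0(\Pi_j)$ is surjective by Lemma~\ref{lem:key}. At $R_1$ and $R_2$,
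monomials in $f,g$ suffice.

\emph{Condition \textup{(B)}.} View a point of the cone over $\Gamma$ as a monomial valuation $v$. Let $v(F)\ge0$ be its
value on a local equation of an outer curve $F\subset\bP^1\times\bP^1$. We have $\min_av(L_a)=\min_bv(L'_b)=0$, so the
restriction of $v$ to $M^0$ determines all the $v(F)$.

These numbers determine the coordinates of the point along $D^0$. The coordinate of an exceptional curve is the minimum
of $v(F)$ over the outer curves through its centre, and the coordinates of the outer curves follow by subtraction. The
other six coordinates are then determined by $v(f)$ and $v(g)$. Indeed, \eqref{eq:orders} embeds the cone over the path
in $\bR^2$, and $w_2,w_3$ span distinct rays outside its image.

\emph{Condition \textup{(C)}.} We reduce a cycle of $\Gamma$ to zero by subtracting images of elements of
$\bigwedge^2M$. The element $f\wedge g$ has coefficient $\pm1$ on the edge $R_1R_2$. Since $R_1$ and $R_2$ have valence
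two, we may assume that the cycle vanishes on the path.

Its coefficients on the edges leaving $C_j$ now form an element of $\Div^0(\Pi_j)$. For $m,m'\in M^0$, the element
$f\wedge m+g\wedge m'$ vanishes on the path and gives $\Phi(m,m')$ on these edges. By Lemma~\ref{lem:key}, we may assume
that the cycle lies in the graph of $D^0$.

By the check of (A) at $Q$, we can remove the edges at $Q$ using elements $(1-2xy)\wedge m$, where $m\in M^0$ has order
zero along $Q$. Up to pendant edges, the remaining graph is a subdivision of the complete bipartite graph on the $L_a$
and the $L'_b$. Its first homology is generated by the images of $(1-ax)\wedge(1-by)$ for $a,b\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Lemmas~\ref{lem:pairs} and~\ref{lem:ABC} give all of (1), provided that $U$ is an essential hypersurface complement. To
see this, contract the nine exceptional curves of $D^0$ other than the one over $(0,-1)$. The resulting surface has
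Picard number $7$. It contains the disjoint chains $C_1R_1R_2C_4$ and $L_0C_2$, with self-intersections $(-1,-3,-2,-1)$
and $(-1,-2)$. Contracting $C_1,C_4,R_2,R_1,L_0,C_2$ in this order yields $\bP^2$ and does not change $U$.

The image of the first chain is not on $C_3$, and the image of the second is not on $L'_{-1}$. No other point lies on
both $L_1$ and $L_{-1}$. So the boundary curves in $\bP^2$ have no common point.

For (2), recall that $S\to\oY$ is the normalization. It is an isomorphism along the boundary by
Lemma~\ref{lem:canonical}. The first six coordinates recover $(x,y)$. They are therefore injective on $U\setminus(E\cup
E')$, and they are all equal to $1$ exactly on $U\cap(E\cup E')$.

The curve $E\cap U$ is a $\bC^*$ with coordinate $u=y/x^2$, and on it $(f,g)=(u^2,u)$. The curve $E'\cap U$ is a $\bC^*$
with coordinate $u'=(x-y-xy)/x^3$, and on it $(f,g)=(u',2)$. These curves are disjoint in $U$, but their images meet, at
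$u=2$ and $u'=4$. Hence $Y$ is not normal at $(1,1,1,1,1,1,4,2)$.

Topologically, $\oY$ is obtained from the simply connected surface $S$ by identifying two points. So $H^1(\oY)\cong\bZ$.
\end{proof}

\begin{thebibliography}{AAPS}

\bibitem[Aks23]{Aks23} E.~Aksnes, \emph{Tropical Poincar\'e duality spaces}, arXiv:2112.03680.

\bibitem[Aks25]{Aks25} E.~Aksnes, \emph{Tropicalization of curve arrangement complements and arroids}, Math. Scand.
\textbf{131} (2025), 177--208.

\bibitem[AAPS]{AAPS} E.~Aksnes, O.~Amini, M.~Piquerez, and K.~Shaw, \emph{Cohomologically tropical varieties},
arXiv:2307.02945.

\bibitem[AP]{AP} O.~Amini and M.~Piquerez, \emph{Homological smoothness and Deligne resolution for tropical fans},
arXiv:2405.05718.

\bibitem[Car]{Car} D.~Cartwright, \emph{The Gr\"obner stratification of a tropical variety}, preprint, 2012.

\bibitem[Elk]{Elk} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978).

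\bibitem[Fuj]{Fuj} T.~Fujita, \emph{Remarks on quasi-polarized varieties}, Nagoya Math. J. \textbf{115} (1989).

\bibitem[FMSS]{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile, and B.~Sturmfels, \emph{Intersection theory on spherical
varieties}, J. Algebraic Geom. \textbf{4} (1995).

\bibitem[Hac]{Hac} P.~Hacking, \emph{The homology of tropical varieties}, Collect. Math. \textbf{59} (2008).

\bibitem[HKT]{HKT} P.~Hacking, S.~Keel, and J.~Tevelev, \emph{Stable pair, tropical, and log canonical compactifications
of moduli spaces of del Pezzo surfaces}, Invent. Math. \textbf{178} (2009).

\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[H\"or]{Hor} A.~H\"oring, \emph{On a conjecture of Beltrametti and Sommese}, arXiv:0912.1295.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press,
1998.

\bibitem[LQ]{LQ} M.~Luxton and Z.~Qu, \emph{Some results on tropical compactifications}, Trans. Amer. Math. Soc.
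\textbf{363} (2011).

\bibitem[MS]{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, American Mathematical Society,
2015.

\bibitem[Sch]{Sch} N.~Schock, \emph{Quasilinear tropical compactifications}, arXiv:2112.02062.

\bibitem[ST]{ST} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett.
\textbf{15} (2008).

\bibitem[Tot]{Tot} B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma \textbf{2}
(2014).

\end{thebibliography}
\end{document}
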